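\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}

\title{Random matrices: A short proof of the law of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n\times n$ matrix $A_n$ with independent real entries of mean zero, variance one and bounded fourth moment. We give a short, elementary proof of the bound
\[
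\sup_{x\in\R}\left|\P\left(\frac{\log|\det A_n|-\frac12\log(n-1)!}{\sqrt{\frac12\log n}}\le x\right)-\P(\N(0,1)\le x)\right|=O(\log^{-1/2}n).
\]
It contains the theorem of Nguyen and Vu, which has the rate $\log^{-1/3+o(1)}n$ and assumes subexponential tails. The proof rests on a one-step recursion for the diagonal entries of the Gram--Schmidt projections, and uses no information about singular values.
\end{abstract}

\section{Introduction}

Consider a square matrix $A_n=(a_{ij})$ of order $n$, filled with independent real random variables, each centered and of variance one. As in \cite{NV}, we call them the \emph{atom} variables. They need not have the same distribution.

Questions about the size of $\det A_n$ go back to Szekeres and Tur\'an \cite{SzT}. For random sign matrices, even showing that the determinant is rarely zero takes work. This was done by Koml\'os \cite{Kom}, and Tao and Vu \cite{TV} later found the leading order of $\log|\det A_n|$. For Gaussian atoms much more can be said, because $\det A_n^2$ is then a product of independent chi-square variables; see Goodman \cite{Goodman} and Rouault \cite{Ro}. The factorization gives the \emph{logarithmic law}
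\begin{equation}\label{law}
\frac{\log|\det A_n|-\frac12\log(n-1)!}{\sqrt{\frac12\log n}}\longrightarrow\N(0,1).
\end{equation}

Girko \cite{G1,G2} asserted that \eqref{law} extends to general atoms; the difficulties with his argument are discussed in \cite{NV,BPZ}. Nguyen and Vu \cite[Theorem 1.1]{NV} proved \eqref{law}, with error at most $\log^{-1/3+o(1)}n$ in Kolmogorov distance, under the tail condition
\begin{equation}\label{C0}
\P(|a_{ij}|\ge t)\le C_1\exp(-t^{C_2}),\qquad t>0.
\end{equation}
Their proof uses Talagrand's inequality, a count of small singular values, a bound on the least singular value, a quantitative martingale central limit theorem, and a long variance computation. Bao, Pan and Zhou \cite{BPZ} obtained \eqref{law}, without a rate, for atoms with bounded fourth moment. They estimate resolvents, and they too need the least singular value and a martingale limit theorem. Recently Liu, Shao, Shi and Xu \cite{LSSX} went below the fourth moment and studied several normalizations. Among their results is the rate $\log^{-1/2}n$ for bounded fourth moment \cite[Theorem 2.4]{LSSX}, which is optimal even for Gaussian atoms.

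The purpose of this paper is to give a proof of the Nguyen--Vu theorem that needs none of the random matrix or martingale limit theory just listed. It reaches the optimal rate, under the fourth moment condition, at no extra cost.

\begin{theorem}[Main theorem]\label{main}
Let $n\ge2$, and suppose that $\E a_{ij}^4\le M$ for all $i,j$. There is a constant $C$, depending only on $M$, such that
\begin{equation}\label{lim1}
\sup_{x\in\R}\left|\P\left(\frac{\log|\det A_n|-\frac12\log(n-1)!}{\sqrt{\frac12\log n}}\le x\right)-\Phi(x)\right|\le C\log^{-1/2}n.
\end{equation}
\end{theorem}

We write $\Phi$ for the standard normal distribution function, and put $\log0=-\infty$. Condition \eqref{C0} gives $\E a_{ij}^4\le 4C_1\int_0^\infty t^3\exp(-t^{C_2})\,dt$, and $C\log^{-1/2}n\le\log^{-1/3}n$ for large $n$. So Theorem~\ref{main} contains the main theorem of \cite{NV}. It is convenient to square the determinant. The left side of \eqref{lim1} then becomes
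\begin{equation}\label{lim2}
d(A_n):=\sup_{x\in\R}\left|\P\left(\frac{\log\det A_n^2-\log(n-1)!}{\sqrt{2\log n}}\le x\right)-\Phi(x)\right|.
\end{equation}

Here is the idea. The number $\det A_n^2$ is a product of squared heights $\Delta_k^2$, where $\Delta_k$ is the length of a row projected onto a $k$-dimensional space determined by other rows. For Gaussian atoms, $\log(\Delta_k^2/k)$ is close to a normal variable of mean $-1/k$ and variance $2/k$. Summing over $k$ explains \eqref{law}. For general atoms, the $k$th term carries an additional error of order $k^{-2}\sum_sp_{ss}^2$, where the $p_{ss}$ are the diagonal entries of the projection. Two observations dispose of these errors.

First, when the dimension drops from $k$ to $k-1$, the expectation of $p_{ss}^2$ shrinks by a factor of about $1-2/k$. This takes a few lines to prove, and shows that the errors add up to $O(1)$. Second, this control is good enough to let us make $n^{1/4}$ of the rows Gaussian. Those rows then carry a fixed fraction of the variance. They act as a smoothing kernel, which turns the total error $O(1)$ into $O(\log^{-1/2}n)$.

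The statement of Theorem~\ref{main} is due to \cite{LSSX}; our contribution is the proof, and specifically the two observations above. Several other ingredients are borrowed. The use of heights and the insertion of Gaussian rows come from Girko \cite{G2}. The role of $\sum_sp_{ss}^2$, and the exchange of rows by the Berry--Esseen inequality, are taken from \cite[Sections 3 and 8]{NV}. Estimating the diagonal part of a quadratic form in $L^2$ and the rest in $L^4$ follows \cite{BPZ}. Multiplying conditional characteristic functions is a classical device. We have not compared our steps with the technical sections of \cite{LSSX}, which treat a more general situation, and some of them may have counterparts there.

The only results we quote are the inequalities of Esseen, Berry--Esseen and Burkholder, and Stirling's formula. Each is stated where it is used.

\begin{notation}
We may assume $M\ge3$. A random vector or matrix is \emph{admissible} if its entries are independent and real, with mean zero, variance one and fourth moment at most $M$. Standard Gaussian entries are thus allowed. Implied constants depend only on $M$. We write $\|\cdot\|$ for the Euclidean norm, $\|Y\|_4=(\E Y^4)^{1/4}$, and $\ii=\sqrt{-1}$.
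\end{notation}

\section{The approach and main lemmas}\label{approach}

We first treat matrices with a block of Gaussian rows. The block is removed in Section~\ref{deduction}.

\begin{theorem}[Main theorem with Gaussian rows]\label{weak}
Let $2\le m\le n$, and let $A_n$ be an admissible matrix whose first $m$ rows are standard Gaussian. Then $d(A_n)=O(\log^{-1/2}m)$.
\end{theorem}

Its proof uses the following form of the smoothing inequality.

\begin{theorem}[Esseen; see {\cite[Chapter V]{Petrov}}]\label{esseen}
Let $Y$ and $Z$ be real random variables, and suppose that $Z$ has a continuous density bounded by $\rho$. Then, with an absolute constant $C$,
\[
\sup_x|\P(Y\le x)-\P(Z\le x)|\le C\int_{-1}^1\frac{|\E e^{\ii tY}-\E e^{\ii tZ}|}{|t|}\,dt+C\rho.
\]
\end{theorem}

Let $A_n$ be any admissible matrix, with rows $\Ba_1,\dots,\Ba_n$ viewed as column vectors. We expose the rows from the bottom up, so we let $\CE_k$ be the $\sigma$-algebra generated by $\Ba_{k+1},\dots,\Ba_n$. The Gram--Schmidt process produces $\CE_k$-measurable orthogonal projections $P_k=(p_{rs}(k))$ of rank $k$, as follows. Start with $P_n=I$. Given $P_k$, put
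\[
\Delta_k:=\|P_k\Ba_k\|,\qquad \Bu_k:=P_k\Ba_k/\Delta_k,\qquad P_{k-1}:=P_k-\Bu_k\Bu_k^T .
\]
If $\Delta_k=0$, take instead for $\Bu_k$ the first nonzero column of $P_k$, scaled to length one. In both cases $\Bu_k$ is a unit vector in the range of $P_k$, and
\begin{equation}\label{step}
P_k\Ba_k=\Delta_k\Bu_k.
\end{equation}
With this convention, singular matrices need no separate treatment. The $\Bu_k$ form an orthonormal basis, and $P_k=\sum_{j\le k}\Bu_j\Bu_j^T$. By \eqref{step}, the matrix $(\langle\Ba_k,\Bu_j\rangle)_{k,j}$ is triangular with diagonal entries $\Delta_k$. Hence $|\det A_n|=\prod_k\Delta_k$, that is,
\begin{equation}\label{heights}
\log\det A_n^2-\log(n-1)!=\log n+\sum_{k=1}^n\log\frac{\Delta_k^2}{k}.
\end{equation}

We split the sum at $m$, and in the upper part we cut off the singularity of the logarithm. Define
\[
\xi_k:=\log\max\left(\frac{\Delta_k^2}{k},\frac12\right),\qquad
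S_m:=\sum_{k=m+1}^n\xi_k,\qquad
T_m:=\sum_{k=1}^m\log\frac{\Delta_k^2}{k}.
\]
From now on $t$ is a real number with $|t|\le1$, and
\[
w:=t^2+\ii t.
\]
Note that $w=O(|t|)$ and $\operatorname{Re}w\ge0$, and that $n^{-w}$ is the characteristic function of $\N(-\log n,2\log n)$. Three lemmas are needed, each for admissible $A_n$ and $1\le k,m\le n$.

\begin{lemma}[Small heights]\label{small}
We have $\P(\Delta_k^2<k/2)=O(k^{-2})$.
\end{lemma}

\begin{lemma}[General rows]\label{bulk}
We have $\E e^{\ii tS_m}=(m/n)^w+O(|t|)$.
\end{lemma}

\begin{lemma}[Gaussian rows]\label{gauss}
If $\Ba_1,\dots,\Ba_m$ are standard Gaussian, then $T_m$ is almost surely finite and independent of $S_m$, and $\E e^{\ii tT_m}=m^{-w}(1+O(|t|))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{weak}]
Put $Y=S_m+T_m$. Since $|m^{-w}|=m^{-t^2}$ and $|(m/n)^w|\le1$, Lemmas~\ref{bulk} and~\ref{gauss} give
\[
\E e^{\ii tY}=n^{-w}+O\big(|t|\,m^{-t^2}\big).
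\]
Apply Theorem~\ref{esseen} with $Z\sim\N(-\log n,2\log n)$, whose density is $O(\log^{-1/2}n)$. We get
\[
\sup_x|\P(Y\le x)-\P(Z\le x)|=O\left(\int_{-1}^1e^{-t^2\log m}\,dt+\log^{-1/2}n\right)=O(\log^{-1/2}m).
\]
By Lemma~\ref{small}, the sum in \eqref{heights} equals $Y$ outside an event of probability $\sum_{k>m}O(k^{-2})=O(1/m)$. As $Z+\log n\sim\N(0,2\log n)$, the theorem follows.
\end{proof}

\section{Proof of Lemmas \ref{small} and \ref{bulk}: Opening}

We begin with the moments of a projected vector. Let $P=(p_{rs})$ be a fixed orthogonal projection of rank $k\ge1$. Since $P=P^T=P^2$,
\begin{equation}\label{proj}
\sum_rp_{rs}^2=p_{ss},\qquad \sum_{r,s}p_{rs}^2=\sum_sp_{ss}=k,\qquad q:=\sum_sp_{ss}^2\le k.
\end{equation}
For an admissible vector $\Ba=(a_1,\dots,a_n)$, write
\[
\|P\Ba\|^2-k=U+V,\qquad U:=\sum_sp_{ss}(a_s^2-1),\qquad V:=\sum_{r\ne s}p_{rs}a_ra_s.
\]

\begin{lemma}[Moments]\label{moments}
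With this notation:
\begin{enumerate}
\item[(a)] $\E(P\Ba)_s^2=p_{ss}$ and $\E(P\Ba)_s^4=O(p_{ss}^2)$ for every $s$;
\item[(b)] $\E(U+V)=0$, $\E U^2=O(q)$ and $\E(U+V)^2=2k+O(q)=O(k)$;
\item[(c)] $\E V^4=O(k^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independence and \eqref{proj} give $\E(P\Ba)_s^2=p_{ss}$, $\E U=\E V=\E UV=0$, $\E U^2\le Mq$ and $\E V^2=2(k-q)$. Only the fourth moments remain.

Burkholder's inequality \cite{Burk} says that martingale differences $d_j\in L^4$ satisfy $\|\sum_jd_j\|_4\le C\|(\sum_jd_j^2)^{1/2}\|_4$, with $C$ absolute. By the triangle inequality in $L^2$, it implies
\begin{equation}\label{burk}
\Big\|\sum_jd_j\Big\|_4^2\le C^2\sum_j\|d_j\|_4^2.
\end{equation}
In particular $\|\sum_rc_ra_r\|_4^2=O(\sum_rc_r^2)$ for constants $c_r$, which completes (a). For (c), write $V=2\sum_sa_sL_s$ with $L_s=\sum_{r<s}p_{rs}a_r$. The terms $a_sL_s$ are martingale differences, and $\|a_sL_s\|_4^2=\|a_s\|_4^2\|L_s\|_4^2=O(\sum_rp_{rs}^2)$. So \eqref{burk} and \eqref{proj} give $\|V\|_4^2=O(k)$.
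\end{proof}

The row $\Ba_k$ is independent of $\CE_k$. Conditionally on $\CE_k$, we may therefore apply all of the above with $P=P_k$ and $\Ba=\Ba_k$.

\begin{proof}[Proof of Lemma~\ref{small}]
Condition on $\CE_k$. If $\Delta_k^2<k/2$, then $V<-k/4$ or $U<-k/4$. The first event has probability $O(k^{-2})$ by Lemma~\ref{moments}(c). For the second we use the standard lower tail argument for nonnegative summands. As $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have for $\lambda>0$
\[
\E e^{-\lambda p_{ss}a_s^2}\le\exp\big(-\lambda p_{ss}+M\lambda^2p_{ss}^2/2\big),\qquad\text{and so}\qquad \E e^{-\lambda U}\le e^{M\lambda^2k/2}.
\]
Markov's inequality with $\lambda=1/(4M)$ gives $\P(U<-k/4)\le e^{-k/(32M)}=O(k^{-2})$.
\end{proof}

\section{Proof of Lemma \ref{bulk}: Mid game}

The next lemma is the heart of the paper. The diagonal entries of $P_k$ have average $k/n$, and the lemma says that each of them is at most of this order in $L^2$.

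\begin{lemma}[Delocalization]\label{deloc}
For every admissible $A_n$ and all $1\le k,s\le n$, we have $\E p_{ss}(k)^2=O(k^2/n^2)$. Consequently $q_k:=\sum_sp_{ss}(k)^2$ satisfies
\[
\E q_k=O(k^2/n).
\]
\end{lemma}

\begin{proof}
Fix $s$ and $k\ge2$, and abbreviate
\[
p=p_{ss}(k),\qquad p'=p_{ss}(k-1),\qquad y=(P_k\Ba_k)_s,\qquad X=\Delta_k^2.
\]
If $u$ is the $s$th coordinate of $\Bu_k$, then $p'=p-u^2$, and $y^2=Xu^2$ by \eqref{step}. Hence
\[
0\le p'\le p-\frac{y^2}{\max(X,k)}.
\]
Square this, and use $\frac1k-\frac{|X-k|}{k^2}\le\frac1{\max(X,k)}\le\frac1k$, to obtain
\[
p'^2\le p^2-\frac{2py^2}{k}+\frac{2py^2|X-k|}{k^2}+\frac{y^4}{k^2}.
\]
Conditionally on $\CE_k$, Lemma~\ref{moments} gives $\E y^2=p$, $\E y^4=O(p^2)$ and $\E(X-k)^2=O(k)$. By Cauchy--Schwarz, also $\E y^2|X-k|=O(p\sqrt k)$. Thus, for some $C=C(M)$,
\[
\E(p'^2\mid\CE_k)\le p^2\left(1-\frac2k+\frac{C}{k^{3/2}}\right)\le p^2\exp\left(-\frac2k+\frac{C}{k^{3/2}}\right).
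\]
Take expectations and iterate, starting from $p_{ss}(n)=1$. For every $k\ge1$ this yields
\[
\E p_{ss}(k)^2\le\exp\left(-\sum_{j=k+1}^n\frac2j+O(1)\right)=O(k^2/n^2).\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{bulk}: End game}

We first note that, for all real $z\ge-1$,
\begin{equation}\label{taylor}
\max(1+z,1/2)^{\ii t}=1+\ii tz-\frac w2z^2+O\big(|t|\min(z^2,|z|^3)\big).
\end{equation}
For $|z|\le1/2$ this is Taylor's formula, since the third derivative of $(1+z)^{\ii t}$ is $O(|t|)$ there. For $|z|>1/2$, the left side differs from $1$ by at most $2|t||z|$. This quantity, $\ii tz$ and $wz^2$ are all $O(|t|z^2)$, and $z^2\le2\min(z^2,|z|^3)$. So \eqref{taylor} holds in that range too.

Condition on $\CE_k$, and take $z=\Delta_k^2/k-1=(U+V)/k$. The left side of \eqref{taylor} is then $e^{\ii t\xi_k}$. According to which of $|U|$ and $|V|$ is larger, one of the two terms on the right of
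\[
\min(z^2,|z|^3)\le\frac{4U^2}{k^2}+\frac{8|V|^3}{k^3}
\]
bounds the left side. By Lemma~\ref{moments}, the right side has conditional expectation $O(q_k/k^2+k^{-3/2})$, while $z$ has conditional mean $0$ and second moment $2/k+O(q_k/k^2)$. Since $1-w/k=e^{-w/k}+O(|t|k^{-2})$, we arrive at
\begin{equation}\label{onestep}
\E\big(e^{\ii t\xi_k}\mid\CE_k\big)=e^{-w/k}+O\left(|t|\Big(\frac{q_k}{k^2}+\frac1{k^{3/2}}\Big)\right).
\end{equation}

Now $S_{k-1}=S_k+\xi_k$, and $S_k$ is $\CE_k$-measurable. Multiply \eqref{onestep} by $e^{\ii tS_k}$, take expectations, and use Lemma~\ref{deloc}:
\[
\E e^{\ii tS_{k-1}}=e^{-w/k}\,\E e^{\ii tS_k}+O\left(|t|\Big(\frac1n+\frac1{k^{3/2}}\Big)\right).
\]
We have $S_n=0$, $|e^{-w/k}|\le1$ and $\sum_{k\le n}(1/n+k^{-3/2})=O(1)$. Iterating from $k=n$ down to $k=m+1$ therefore gives
\[
\E e^{\ii tS_m}=\exp\left(-w\sum_{k=m+1}^n\frac1k\right)+O(|t|)=(m/n)^w+O(|t|).
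\]
The last step uses $\sum_{k=m+1}^n1/k=\log(n/m)+O(1)$ and $w=O(|t|)$. This proves Lemma~\ref{bulk}.\qed

\section{Proof of Lemma \ref{gauss}}

This is the classical Gaussian computation (compare \cite{Ro}). For $k\le m$, the conditional law of $\Delta_k^2$ given $\CE_k$ is chi-square with $k$ degrees of freedom. Hence $\Delta_1,\dots,\Delta_m$ are almost surely positive, and are independent of each other and of $\CE_m$. In particular $T_m$ is independent of $S_m$.

Let $\psi=\Gamma'/\Gamma$. The chi-square density gives
\[
\E\left(\frac{\Delta_k^2}k\right)^{\ii t}=\frac{\Gamma(k/2+\ii t)}{\Gamma(k/2)\,(k/2)^{\ii t}}
=\exp\left(\ii\int_0^t\big(\psi(k/2+\ii\tau)-\log(k/2)\big)\,d\tau\right).
\]
Stirling's formula states that $\psi(z)=\log z-1/(2z)+O(|z|^{-2})$, uniformly for $\operatorname{Re}z\ge1/2$ \cite[6.3.18]{AS}. So the integrand is $(2\ii\tau-1)/k+O(k^{-2})$, and the exponent is $-w/k+O(|t|k^{-2})$. Multiplying over $k\le m$, we find
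\[
\E e^{\ii tT_m}=\exp\big(-w\log m+O(|t|)\big)=m^{-w}(1+O(|t|)),
\]
as claimed.\qed

\section{Deduction of Theorem \ref{main} from Theorem \ref{weak}}\label{deduction}

It remains to exchange the Gaussian rows for the given ones. The argument is that of \cite[Section 8]{NV}. Lemma~\ref{deloc} makes the cost of each exchange polynomially small.

\begin{lemma}[Berry--Esseen inequality; see {\cite[Chapter V]{Petrov}}]\label{BE}
Let $a_1,\dots,a_n$ be independent, with mean zero, variance one and finite third moments, and let $(v_1,\dots,v_n)$ be a unit vector. Then, with an absolute constant $C$,
\[
\sup_x\Big|\P\Big(\sum_sv_sa_s\le x\Big)-\Phi(x)\Big|\le C\sum_s|v_s|^3\,\E|a_s|^3.
\]
\end{lemma}

\begin{lemma}[Exchanging a row]\label{swap}
Let $A_n$ and $B_n$ be admissible matrices that agree outside one row. Then
\[
\sup_x\big|\P(|\det A_n|\le x)-\P(|\det B_n|\le x)\big|=O(n^{-1/2}).
\]
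\end{lemma}

\begin{proof}
After permuting rows, we may assume that the matrices have first rows $\Ba_1$ and $\Bb_1$, and share $\Ba_2,\dots,\Ba_n$. The shared rows determine $W=\prod_{k\ge2}\Delta_k$ and $P_1=\Bv\Bv^T$, where $\Bv$ is a unit vector. We have
\[
|\det A_n|=W\,|\langle\Ba_1,\Bv\rangle|,\qquad|\det B_n|=W\,|\langle\Bb_1,\Bv\rangle|.
\]
Condition on the shared rows. If $W=0$, both determinants vanish. Otherwise apply Lemma~\ref{BE} to both inner products. Uniformly in $x$, the two conditional probabilities differ by $O(\sum_s|v_s|^3)$. By Cauchy--Schwarz,
\[
\sum_s|v_s|^3\le\Big(\sum_sv_s^4\Big)^{1/2}=q_1^{1/2}.
\]
Finally, $\E q_1^{1/2}\le(\E q_1)^{1/2}=O(n^{-1/2})$ by Lemma~\ref{deloc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $m=\lceil n^{1/4}\rceil$, so that $2\le m\le n$. Replace the first $m$ rows of $A_n$, one after another, by independent standard Gaussian rows, and call the result $A_n'$. All the intermediate matrices are admissible. Lemma~\ref{swap} and Theorem~\ref{weak} now give
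\[
d(A_n)\le d(A_n')+O(mn^{-1/2})=O(\log^{-1/2}m)+O(n^{-1/4})=O(\log^{-1/2}n).\qedhere
\]
\end{proof}

\end{document}
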